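\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Counting tree parking functions by removing the first driver}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of Panholzer's formulas for the generating functions of tree parking functions, tree parking distributions and their prime versions on ordered, unordered, $d$-ary and $d$-bundled trees. The first driver parks where he arrives, so his node can be merged with its parent. This turns the problem into a count of trees without any parking constraint, whose generating function can be written down at once. No differential or catalytic equation occurs. The prime case, and the case of fewer drivers than parking spaces, follow from the same formula by shifting the argument of the degree-weight generating function.
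\end{abstract}

\maketitle

\section{Introduction}

In the parking problem of Konheim and Weiss~\cite{KW}, drivers enter a one-way street one after another, and each takes the first free space at or after his preferred one. Lackner and Panholzer~\cite{LP} replaced the street by a rooted tree $T$ on the node set $[n]=\{1,\dots,n\}$. Each driver arrives at his preferred node, moves towards the root and occupies the first free node he meets. If there is none, he leaves the tree.

A tree together with a sequence of $m$ preferences for which nobody leaves is an \emph{$(n,m)$-tree parking function}. For $m=n$ it is called a \emph{tree parking function} of size $n$, and following King and Yan~\cite{KY} it is \emph{prime} if every edge is crossed by some driver. Taking multisets of preferences instead of sequences gives the corresponding kinds of \emph{tree parking distributions}, which go back to Butler, Graham and Yan~\cite{BGY}.

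The first enumeration results concerned unordered trees~\cite{KY,LP}. Panholzer~\cite{Pan} then determined the generating functions of all these structures for ordered, unordered, $d$-ary and $d$-bundled trees. His proof removes the last driver. For parking functions this leads to non-linear differential equations, which are solved by a chain of substitutions. For distributions the leaves have to be counted as well, and the resulting non-linear partial differential equations are solved by the method of characteristics.

Two other methods have appeared since. The first admits drivers who fail to park, records their number by a catalytic variable, and solves the resulting functional equation, for which the kernel method of Bousquet-M\'elou and Jehanne~\cite{BMJ} is the standard tool. This route was taken by Chen~\cite{Chen} for ordered trees and by Aldous, Contat, Curien and H\'enard~\cite{ACCH} for binary trees. Duchi and Schaeffer~\cite{DS} explained the solution of general catalytic equations of order one by a bijection, which closes a tree into a planar map and reopens it along another spanning tree. The second method is probabilistic. By redirecting edges, Contat and Curien~\cite{CC} coupled parking on random Cayley trees with a random graph process, and Contat~\cite{Con} extended the coupling to prescribed degrees and arrivals.

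The purpose of this note is a complete proof of Panholzer's generating function theorems in which no equation has to be solved by any such method. We remove the \emph{first} driver. He does not move, so removing him amounts to contracting one edge. The same contraction applies to trees formed by matching drivers with places for children, and hence the two kinds of trees are equally numerous (Lemma~\ref{lem}). Trees of the second kind obey no parking constraint and are counted in a few lines. The argument is the same for all tree families, and for functions and distributions.

The closest earlier work is \cite{CC,Con,DS}. Lemma~\ref{lem} is a counting version of the coupling in \cite{CC,Con}: unwinding its induction gives their redirection of edges. Our matching trees are a special case of the companion trees of \cite{DS}, and \eqref{eq:YW}--\eqref{eq:K} are a special case of the parametrization proved there. The gain is that a single contraction replaces the random exploration of the tree, the kernel method, and the planar closure with its balance condition. For the prime and the general structures we use the root-core decomposition of \cite{KY,Pan} and the decomposition into nearly parked components of \cite{CC,Con}. We write both as a shift of the degree weights, so that one formula serves in all cases. None of these works is used in the proofs, which assume only the product rule for labelled structures~\cite[Chapter~II]{FS}.

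Section~\ref{sec:results} states the results. Tree parking functions and distributions are counted in Section~\ref{sec:G}, the prime ones in Section~\ref{sec:P}, and those with $m\le n$ drivers in Section~\ref{sec:F}. Section~\ref{sec:outlook} contains a short outlook.

\section{Tree models and results}\label{sec:results}

\subsection{Combinatorial tree families}\label{ssec:models}

A tree family is described by a degree-weight generating function $\phi(t)=\sum_{k\ge0}\phi_kt^k$. A labelled ordered tree in which node $v$ has $k_v$ children is counted $\prod_v\phi_{k_v}$ times. The four families of \cite{Pan} are
\[
\text{ordered: } \frac1{1-t},\qquad \text{unordered: } e^t,\qquad \text{$d$-ary: } (1+t)^d,\qquad \text{$d$-bundled: } \frac1{(1-t)^d}.
\]
For ordered and unordered trees we put $d=1$.

Let $G_n$, $P_n$ and $F_{n,m}$ be the numbers of tree parking functions of size $n$, of prime ones, and of $(n,m)$-tree parking functions. Set
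\[
G=\sum_{n\ge1}G_n\frac{z^n}{(n!)^2},\qquad
P=\sum_{n\ge1}P_n\frac{z^n}{(n!)^2},\qquad
F=\sum_{n\ge1}\sum_{m=0}^nF_{n,m}\frac{z^nu^{n-m}}{n!\,m!}.
\]
With a tilde denoting the corresponding numbers of distributions, set
\[
\tilde G=\sum_{n\ge1}\tilde G_n\frac{z^n}{n!},\qquad
\tilde P=\sum_{n\ge1}\tilde P_n\frac{z^n}{n!},\qquad
\tilde F=\sum_{n\ge1}\sum_{m=0}^n\tilde F_{n,m}\frac{z^nu^{n-m}}{n!}.
\]
All series in this note are formal.

Suppose that $a_v$ drivers arrive at node $v$. The drivers who visit $v$ are these and the ones who leave a child of $v$. If there are any, exactly one of them stays. Thus the set of occupied nodes and the number of drivers on each edge depend only on the numbers $a_v$. Let $T_v$ be the subtree rooted at $v$, and define its \emph{surplus} by
\[
\sigma(v)=\sum_{w\in T_v}(a_w-1).
\]
By induction from the leaves, all nodes of $T_v$ become occupied if and only if $\sigma\ge0$ on $T_v$, and then exactly $\sigma(v)$ drivers leave $v$. So tree parking functions are characterized by $\sigma=0$ at the root and $\sigma\ge0$ elsewhere, and prime ones by $\sigma=0$ at the root and $\sigma>0$ elsewhere.

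Given numbers $a_v$ with sum $m$ arise from $m!/\prod_va_v!$ sequences and from one multiset. We therefore introduce the arrival weights
\[
b(y)=\sum_{a\ge0}b_ay^a=\begin{cases}e^y&\text{for functions},\\ 1/(1-y)&\text{for distributions}.\end{cases}
\]
Each of the six series above is then the sum of
\begin{equation}\label{eq:weight}
\frac{z^n}{n!}\prod_{v\in[n]}\phi_{k_v}b_{a_v}
\end{equation}
over the appropriate labelled ordered trees with arrival numbers, with a further factor $u$ for each empty node. In the proofs we drop the tildes and write $G$, $P$, $F$ for these sums with an arbitrary series $b$ satisfying $b_0=1$.

\subsection{Results}

The first two theorems are Theorems~1 and~3 of \cite{Pan}.

\begin{theorem}\label{thm:main}
For each of the four tree families, the series $G$, $P$, $\tilde G$ and $\tilde P$ are given by Table~\ref{tab:main}, where in each row $Q$ is the unique power series satisfying $Q=z\varphi(Q)$.
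\end{theorem}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.5}
\[
\begin{array}{c|c|c}
\text{trees}&\text{generating function}&\varphi(Q)\\ \hline\hline
\text{ordered}&G=1-\frac1{(1-Q^2)e^Q}&(1+Q)^2e^Q\\
\text{unordered}&G=2Q+\ln(1-Q)&e^{2Q}\\
\text{$d$-ary}&G=\frac{(1-dQ)^{1/d}e^Q}{1-Q}-1&(1-Q)^{1-d}e^{dQ}\\
\text{$d$-bundled}&G=1-\frac1{(1-dQ)^{1/d}(1+Q)e^Q}&(1+Q)^{d+1}e^{dQ}\\ \hline
\text{ordered}&P=(1-Q^2)e^Q-1&(1-Q)^{-2}e^{-Q}\\
\text{unordered}&P=2Q+\ln(1-Q)&(1-Q)^{-1}\\
\text{$d$-ary}&P=1-\frac{1-Q}{(1-dQ)^{1/d}e^Q}&(1-dQ)^{-(d-1)/d}e^Q\\
\text{$d$-bundled}&P=(1-dQ)^{1/d}(1+Q)e^Q-1&(1-dQ)^{-(d+1)/d}e^{-Q}\\ \hline
\text{ordered}&\tilde G=1-\frac1{(1+Q)^2(1-Q)}&(1+Q)^4\\
\text{unordered}&\tilde G=Q+\ln(1-Q^2)&(1+Q)^2e^Q\\
\text{$d$-ary}&\tilde G=\frac{(1-Q^2)^{1/d}}{1-Q/d}-1&d(1+Q)^2(1-Q/d)^{1-d}\\
\text{$d$-bundled}&\tilde G=1-\frac1{(1+Q/d)(1-Q^2)^{1/d}}&d(1+Q)^2(1+Q/d)^{d+1}\\ \hline
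\text{ordered}&\tilde P=(1+Q)^2(1-Q)-1&(1-Q)^{-2}\\
\text{unordered}&\tilde P=Q+\ln(1-Q^2)&(1+Q)(1-Q)^{-1}\\
\text{$d$-ary}&\tilde P=1-\frac{1-Q/d}{(1-Q^2)^{1/d}}&d(1+Q)^{(d+1)/d}(1-Q)^{-(d-1)/d}\\
\text{$d$-bundled}&\tilde P=(1+Q/d)(1-Q^2)^{1/d}-1&d(1+Q)^{(d-1)/d}(1-Q)^{-(d+1)/d}\\ \hline
\end{array}
\]
\caption{As many drivers as parking spaces.}\label{tab:main}
\end{table}

\begin{theorem}\label{thm:general}
For each of the four tree families, the series $F$ and $\tilde F$ are given by Table~\ref{tab:general}, where in each row $Q$ is the unique power series satisfying $Q=z\varphi(Q,u)$, and
\[
D=Q+uQ(1-dQ),\qquad \tilde D=Q+\frac{uQ(1-Q)}{1+Q}.
\]
\end{theorem}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.5}
\[
\begin{array}{c|c|c}
\text{trees}&\text{generating function}&\varphi(Q,u)\\ \hline\hline
\text{ordered}&F=1-\frac1{(1-Q)(1+D)e^Q}&(1+D)^2e^Q\\
\text{unordered}&F=Q+D+\ln(1-Q)&e^{Q+D}\\
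\text{$d$-ary}&F=\frac{(1-dQ)^{1/d}e^Q}{1-D}-1&(1-D)^{1-d}e^{dQ}\\
\text{$d$-bundled}&F=1-\frac1{(1-dQ)^{1/d}(1+D)e^Q}&(1+D)^{d+1}e^{dQ}\\ \hline
\text{ordered}&\tilde F=1-\frac1{(1-Q^2)(1+\tilde D)}&(1+Q)^2(1+\tilde D)^2\\
\text{unordered}&\tilde F=\tilde D+\ln(1-Q^2)&(1+Q)^2e^{\tilde D}\\
\text{$d$-ary}&\tilde F=\frac{(1-Q^2)^{1/d}}{1-\tilde D/d}-1&d(1+Q)^2(1-\tilde D/d)^{1-d}\\
\text{$d$-bundled}&\tilde F=1-\frac1{(1-Q^2)^{1/d}(1+\tilde D/d)}&d(1+Q)^2(1+\tilde D/d)^{d+1}\\ \hline
\end{array}
\]
\caption{At most as many drivers as parking spaces.}\label{tab:general}
\end{table}

\section{Parking functions and distributions}\label{sec:G}

\subsection{Combinatorial decomposition}\label{ssec:lemma}

As in \cite{CC}, call a tree with $n$ nodes and $n-1$ drivers \emph{nearly parked} if all nodes except the root become occupied, that is, if $\sigma(v)\ge0$ for every non-root node $v$. The subtrees of the root then need all $n-1$ drivers. So no driver arrives at the root, and each of these subtrees is a tree parking function. The generating function of nearly parked trees, with the weights \eqref{eq:weight}, is therefore
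\begin{equation}\label{eq:KG}
K=z\phi(G).
\end{equation}

We count these trees with all $k_v$ and $a_v$ fixed. A \emph{kit} consists of $n$ nodes, $n-1$ drivers and $n-1$ \emph{slots}, all distinguishable, where each driver and each slot belongs to some node. There are two ways to build a tree from a kit.
\begin{enumerate}
\item Choose a root and hang the other nodes from the slots, one from each, so that a rooted tree results. The parent of a node is the owner of the slot from which it hangs. With every driver arriving at the node he belongs to, this tree may or may not be nearly parked.
\item Match the drivers bijectively with the slots, and for each matched pair join the two owners by an edge. If the resulting graph is a tree, call the matching a \emph{matching tree}. It has no root.
\end{enumerate}

\begin{lemma}\label{lem}
Every kit yields as many nearly parked trees as matching trees.
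\end{lemma}

\begin{proof}
We use induction on $n$. For $n=1$ both numbers are $1$. Let $n\ge2$, and fix a driver $c$, who belongs to a node $x$. In a nearly parked tree no driver arrives at the root, so $x$ hangs from a slot of another node. In a matching tree, $c$ is matched with a slot of another node. Fix a slot $e$ of a node $x'\ne x$. Form a kit with $n-1$ nodes by deleting $c$ and $e$ and merging $x$ into $x'$, which receives the remaining drivers and slots of $x$.

Contracting the edge $xx'$ is a bijection from the matching trees in which $c$ is matched with $e$ to the matching trees of the smaller kit.

It is also a bijection from the rooted trees in which $x$ hangs from $e$ to the rooted trees of the smaller kit. The inverse returns its drivers and slots to $x$ and hangs $x$ from $e$. For $v\ne x$ the subtree $T_v$ loses either nothing, or one node and one driver, so $\sigma(v)$ is unchanged. The only condition that disappears is $\sigma(x)\ge0$. It follows from the conditions at the children of $x$, because $a_x\ge1$ and
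\[
\sigma(x)=(a_x-1)+\sum_{w\text{ child of }x}\sigma(w).
\]
Hence a tree is nearly parked if and only if its contraction is. Apply the induction hypothesis and sum over $e$.
\end{proof}

\subsection{Generating functions}\label{ssec:gf}

Take the kit on $[n]$ in which node $v$ has slots numbered $1,\dots,k_v$ and drivers numbered $1,\dots,a_v$. Its rooted trees are exactly the labelled ordered trees with these degrees. Since the weight \eqref{eq:weight} depends only on the kit, Lemma~\ref{lem} shows that $K$ is also the generating function of matching trees.

Cutting an edge of a matching tree leaves two trees of the same sort, except that one has a single unmatched slot and the other has a single unmatched driver. Let $Y$ and $W$, respectively, be the generating functions of these two types, again with the weights \eqref{eq:weight}. Matching trees with a marked edge are counted by $YW$.

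Seen from a marked node, each of its drivers leads to a tree of type $Y$ and each of its slots to a tree of type $W$. So matching trees with a marked node are counted by $zb(Y)\phi(W)$. The same decomposition applies at the node carrying the unmatched slot or driver. There the choice of the unmatched position gives a derivative, so
\begin{equation}\label{eq:YW}
Y=z\,b(Y)\phi'(W),\qquad W=z\,b'(Y)\phi(W).
\end{equation}
A tree has one more node than it has edges. Subtracting the two counts, a device that goes back to Otter~\cite{Ott}, gives
\begin{equation}\label{eq:K}
K=z\,b(Y)\phi(W)-YW.
\end{equation}

From now on we abbreviate
\[
q=\frac{Yb'(Y)}{b(Y)},\qquad R=(1-q)\,b(Y).
\]
The second equation in \eqref{eq:YW} gives $YW=qz\,b(Y)\phi(W)$. Thus \eqref{eq:YW} and \eqref{eq:K} imply
\begin{equation}\label{eq:master}
q=z\,b'(Y)\phi'(W),\qquad W\phi'(W)=q\,\phi(W),\qquad K=zR\,\phi(W).
\end{equation}
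By \eqref{eq:KG}, the last equation says that $\phi(G)=R\,\phi(W)$.

\subsection{Combinatorial tree families}\label{ssec:families}

It remains to insert $b$ and $\phi$. The definition of $q$ expresses $Y$, and hence $b'(Y)$ and $R$, in terms of $q$. The last column below defines $Q$.
\begin{equation}\label{eq:dict}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
&Y&b'(Y)&R&Q\\ \hline
\text{functions}&q&e^q&(1-q)e^q&q/d\\
\text{distributions}&q/(1+q)&(1+q)^2&1-q^2&q
\end{array}
\end{equation}

We have shown that the equations
\begin{equation}\label{eq:shape}
q=z\,b'(Y)\phi'(V),\qquad V\phi'(V)=r\,\phi(V),\qquad \phi(X)=R\,\phi(V)
\end{equation}
hold with $X=G$, $V=W$ and $r=q$. We keep a separate letter $r$ for use in Section~\ref{sec:F}. For unordered trees the middle equation reads $V=r$, so
\begin{equation}\label{eq:sol0}
X=r+\ln R,\qquad q=z\,b'(Y)e^r.
\end{equation}
For the other families $\phi(t)=(1+\varepsilon t)^{\varepsilon d}$, where $\varepsilon=1$ for $d$-ary trees and $\varepsilon=-1$ for $d$-bundled and ordered trees. Here $\phi(t)/\phi'(t)=(1+\varepsilon t)/d$, so the middle equation gives $1+\varepsilon V=(1-\varepsilon r/d)^{-1}$. The other two become
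\begin{equation}\label{eq:sol1}
1+\varepsilon X=\frac{R^{\varepsilon/d}}{1-\varepsilon r/d},\qquad q=dz\,b'(Y)\Big(1-\frac{\varepsilon r}{d}\Big)^{1-\varepsilon d}.
\end{equation}
With $r=q$ and the values \eqref{eq:dict}, equations \eqref{eq:sol0} and \eqref{eq:sol1} are the eight rows for $G$ and $\tilde G$ in Table~\ref{tab:main}. For distributions on ordered trees, for instance, they read $1-\tilde G=1/((1-Q^2)(1+Q))$ and $Q=z(1+Q)^4$.

\begin{remark}
Matching trees are symmetric in drivers and slots, so $K$ is unchanged when $b$ and $\phi$ are exchanged. This explains why parking functions on ordered trees and parking distributions on unordered trees have the same $\varphi$ in Table~\ref{tab:main}.
\end{remark}

\section{Prime tree parking functions and distributions}\label{sec:P}

\subsection{Combinatorial decomposition}

Sections~\ref{ssec:lemma} and~\ref{ssec:gf} use no property of the weights $\phi_k$, which may lie in any commutative $\mathbb Q$-algebra. Let $s$ be an indeterminate, and let $G^{[s]}$, $P^{[s]}$, $K^{[s]}$ be the series obtained by replacing $\phi(t)$ with $\phi(s+t)$. A node with $j$ children now has degree weight
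\[
[t^j]\,\phi(s+t)=\sum_{i\ge0}\binom{i+j}{j}\phi_{i+j}\,s^i.
\]
In other words, any number of extra subtrees, each of weight $s$, may be inserted among the children of every node. Let $Y$, $W$, $q$, $R$ refer to the new weights and put $V=s+W$. Then \eqref{eq:master} becomes
\begin{equation}\label{eq:shift}
q=z\,b'(Y)\phi'(V),\qquad (V-s)\,\phi'(V)=q\,\phi(V),\qquad K^{[s]}=zR\,\phi(V),
\end{equation}
and \eqref{eq:dict} still applies. We may substitute for $s$ any series divisible by $z$.

From a tree parking function, remove the maximal proper subtrees $T_v$ with $\sigma(v)=0$. Each of them is a tree parking function. Their removal changes no surplus at the remaining nodes, so what remains is prime. Conversely, inserting tree parking functions as extra subtrees into a prime one gives a tree parking function, from which this procedure removes exactly the inserted subtrees. Hence $G=P^{[G]}$. Applying this identity and \eqref{eq:KG} to the shifted weights, we get
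\[
G^{[s]}=P^{[s+G^{[s]}]},\qquad K^{[s]}=z\phi\big(s+G^{[s]}\big).
\]
Since $G^{[s]}$ is divisible by $z$, the equation $s=-G^{[s]}$ determines, coefficient by coefficient, a series $s$ divisible by $z$. For this series $G^{[s]}=P^{[0]}=P$. So $s=-P$ and $K^{[s]}=z\phi(0)=z$, and \eqref{eq:shift} turns into
\begin{equation}\label{eq:prime}
q=z\,b'(Y)\phi'(V),\qquad P=q\,\frac{\phi(V)}{\phi'(V)}-V,\qquad \phi(V)=\frac1R.
\end{equation}

\subsection{Combinatorial tree families}

For unordered trees the last equation in \eqref{eq:prime} gives $V=-\ln R$, so
\[
P=q+\ln R,\qquad q=z\,b'(Y)/R.
\]
For the other families it gives $1+\varepsilon V=R^{-\varepsilon/d}$. As $P=q(1+\varepsilon V)/d-V$, we obtain
\[
1-\varepsilon P=\Big(1-\frac{\varepsilon q}{d}\Big)R^{-\varepsilon/d},\qquad q=dz\,b'(Y)\,R^{\varepsilon/d-1}.
\]
With the values \eqref{eq:dict}, these are the eight rows for $P$ and $\tilde P$ in Table~\ref{tab:main}. This completes the proof of Theorem~\ref{thm:main}.\qed

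\section{General tree parking functions and distributions}\label{sec:F}

\subsection{Combinatorial decomposition}

Let $E$ be the part of $F$ that counts the structures whose root stays empty. The root stays empty exactly when no driver arrives there and no driver leaves one of its subtrees. Thus $E=zu\,\phi(F)$.

From such a structure, remove the maximal proper subtrees $T_v$ whose root $v$ stays empty. No driver leaves them, so they are again counted by $E$, and their removal does not affect parking on the rest of the tree. In the rest only the root stays empty, so it is nearly parked. Conversely, any structures counted by $E$ may be inserted as extra subtrees into a nearly parked tree. Therefore
\[
E=uK^{[E]},\qquad\text{and hence}\qquad K^{[E]}=z\phi(F).
\]

\subsection{Combinatorial tree families}

Put $s=E$ in \eqref{eq:shift}. The last equation there gives $\phi(F)=R\,\phi(V)$ and $E=uzR\,\phi(V)$. Since $Y=z\,b(Y)\phi'(V)$ by \eqref{eq:YW}, it follows that $E\,\phi'(V)=u(1-q)Y\phi(V)$. Adding this to the middle equation of \eqref{eq:shift}, we see that \eqref{eq:shape} holds with
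\begin{equation}\label{eq:r}
X=F,\qquad r=q+u(1-q)Y.
\end{equation}
By \eqref{eq:dict}, $r=dD$ for functions and $r=\tilde D$ for distributions. With these values, \eqref{eq:sol0} and \eqref{eq:sol1} are the eight rows of Table~\ref{tab:general}. This proves Theorem~\ref{thm:general}.\qed

\section{Outlook and open problems}\label{sec:outlook}

The particular forms of $\phi$ and $b$ entered only in the final substitutions. Equations \eqref{eq:shape}, \eqref{eq:prime} and \eqref{eq:r} hold whenever $\phi_0=b_0=1$ and $\phi_1\ne0$. They therefore cover all six kinds of structures on Motzkin trees, for example. They also cover two variants proposed in \cite{Pan}: parking functions with at most two arrivals per node correspond to $b(y)=1+y+y^2/2$, and those with an even number of arrivals per node to $b(y)=\cosh y$.

The prime case used the negative shift $s=-P$, and it would be pleasant to have a version of Lemma~\ref{lem} that treats it without signs. Recursive trees, also proposed in \cite{Pan}, remain outside the present argument, because their defining condition on the labels is not a property of the kit.

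\end{document}
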